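\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\jj}{\mathbf j}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Curves in the twistor fibres of hypercomplex nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

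\begin{document}

\begin{abstract}
We construct a hypercomplex nilmanifold which contains a compact complex curve for every induced complex structure. The general induced complex structure was expected to admit none. We also show that this expectation is correct for elliptic curves and for curves of a fixed isomorphism type.
\end{abstract}

\maketitle

\section{Introduction}

The twistor family is one of the basic tools of hyperk\"ahler geometry. A hypercomplex structure $(I,J,K)$ on a manifold $M$ induces a sphere $S^2$ of complex structures $L=aI+bJ+cK$, and the twistor fibres $(M,L)$ tend to have very few subvarieties. If $M$ is compact and hyperk\"ahler, then for all but countably many $L$ every subvariety of $(M,L)$ is complex with respect to all induced structures \cite{Ver95}. In particular, there are no curves.

Without a hyperk\"ahler metric this can fail, as the Hopf surface $(\HH\setminus\{0\})/2^{\Z}$ shows. For hypercomplex nilmanifolds, that is, quotients $\Gamma\backslash G$ of a simply connected nilpotent Lie group with a left-invariant hypercomplex structure by a lattice, it was expected to remain true. The main theorem and the conjecture of Gorginyan \cite{Gor22} together predict the following.

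\begin{conj}\label{conj}
If $M$ is a hypercomplex nilmanifold, then $(M,L)$ contains no compact complex curve for all but countably many $L\in S^2$.
\end{conj}

We show that the conjecture is false.

\begin{mainthm}\label{thm:A}
There is a hypercomplex nilmanifold $M$ with flat Obata connection such that, for every $L\in S^2$, some curve of genus $6$ admits a non-constant holomorphic map to $(M,L)$.
\end{mainthm}

Our second result describes what survives of the conjecture. It shows that the curves in any counterexample must have genus at least two and must vary in moduli.

\begin{mainthm}\label{thm:B}
Let $M=\Gamma\backslash G$ be a hypercomplex nilmanifold with Lie algebra $\g$.
\begin{enumerate}
\item For all but countably many $L$, every holomorphic map $C\to(M,L)$ from a compact Riemann surface for which $\pi_1(C)$ has abelian image in $\Gamma$ is constant. In particular, $(M,L)$ contains no curve of geometric genus at most one.
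\item A given compact connected complex manifold admits a non-constant holomorphic map to $(M,L)$ for at most countably many $L$.
\item If there is a chain of $\HH$-invariant ideals $\g=\mathfrak k_0\supset\dots\supset\mathfrak k_m=0$ of $\g$ with abelian successive quotients, then Conjecture~\ref{conj} holds for $M$.
\end{enumerate}
\end{mainthm}

Earlier work pointed towards a positive answer. Abasheva and Verbitsky \cite{AV21} proved that the general twistor fibre of a hypercomplex nilmanifold has algebraic dimension zero, and that for abelian hypercomplex structures all its subvarieties are hypercomplex nilmanifolds. Gorginyan calls $\g$ \emph{$\HH$-solvable} if the series $\g^\HH_0=\g$, $\g^\HH_{k+1}=\HH[\g^\HH_k,\g^\HH_k]$ reaches zero. She conjectured that this always happens \cite{Gor22}, and this was confirmed for flat Obata connection \cite{Gor23} and in the $2$-step case \cite{ABB25}. The main theorem of \cite{Gor22} asserts Conjecture~\ref{conj} for $\HH$-solvable $\g$.

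Our example is flat, hence $\HH$-solvable, so Theorem~\ref{thm:A} also contradicts that theorem as stated. In Remark~\ref{rem:gap} we locate the step of its proof that fails. Theorem~\ref{thm:B}(3) recovers its conclusion when the subalgebras $\g^\HH_k$ are ideals of $\g$.

Our starting point is the argument by which Hasegawa, Rollenske, Sillari, Tomassini and Wehler \cite{HRSTW26} showed that Snow's map $(G,L)\to G_\C/G^{0,1}_L$ is a biholomorphism: it is an injective polynomial map between spaces of equal dimension, and is therefore surjective by \cite{BBR62}. Applied to two induced complex structures at once, this argument shows that $G_\C$ acts freely on pairs of points from different twistor fibres of $G$, and Theorem~\ref{thm:B} follows. For Theorem~\ref{thm:A} we go in the opposite direction. We find a family of curves with a nilpotent monodromy group that has this freeness property, let the group act on a quaternionic affine space, and enlarge group and space until the orbit map is an injective polynomial map between spaces of equal dimension.

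Two geometric ingredients come from elsewhere. The curves are dihedral covers of $\PP^1$ with a fixed quotient of genus two, a family studied by Albano and Pirola \cite{AP16} in connection with Xiao's conjecture. Nilpotent quotients of fundamental groups are obtained from line bundles on an abelian variety that become trivial on a subvariety, as in Campana's work \cite{Cam95}; for curves in their Jacobians see also \cite{EL23}.

\section{Preliminaries and notation}\label{sec:prelim}

Let $G$ be a simply connected nilpotent Lie group with a left-invariant hypercomplex structure. We regard $G$ and its complexification $G_\C$ as unipotent algebraic groups. For $L\in S^2$ let $\g^{0,1}_L\subset\g_\C$ be the $(-i)$-eigenspace of $L$. It is a subalgebra with complex conjugate $\g^{0,1}_{-L}$. Since $\HH\otimes_\R\C$ is a matrix algebra, $\g_\C$ is the tensor product of a vector space with $\C^2$, and the subspaces $\g^{0,1}_L$ correspond to the lines in $\C^2$. They thus form an algebraic family over $\PP^1\cong S^2$. We put
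\[
G^{0,1}_L=\exp\g^{0,1}_L,\qquad Z_L=G_\C/G^{0,1}_L .
\]
We use the following two results.
\begin{itemize}
\item An injective polynomial map $\R^n\to\R^n$ is surjective \cite{BBR62}.
\item The natural $G$-equivariant map $(G,L)\to Z_L$, introduced by Snow \cite{Sno86}, is a biholomorphism \cite{HRSTW26}.
\end{itemize}
For $L'=-L$ the factorisation in the next proof appears in \cite{HRSTW26}.

\begin{lem}\label{lem:pairs}
If $L\neq L'$, then the natural map $G_\C\to Z_L\times Z_{L'}$ is a biholomorphism. In particular,
$\Ad(g)\g^{0,1}_L\cap\Ad(g')\g^{0,1}_{L'}=0$ for all $g,g'\in G_\C$.
\end{lem}

\begin{proof}
The non-zero quaternion $L-L'$ is invertible, so $\g^{0,1}_L\cap\g^{0,1}_{L'}=0$ and the two subgroups meet trivially. In exponential coordinates, multiplication $G^{0,1}_L\times G^{0,1}_{L'}\to G_\C$ is therefore an injective polynomial map between spaces of equal dimension, and so it is surjective. Hence $G_\C$ acts simply transitively on $Z_L\times Z_{L'}$. The intersection in the statement is the Lie algebra of a stabiliser of this action.
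\end{proof}

We write $\HH=\C\oplus\C\jj$. A \emph{quaternionic affine space} is an affine space over a right $\HH$-vector space. It has a flat hypercomplex structure, whose induced complex structures are the right multiplications by imaginary unit quaternions. An affine map is \emph{$\HH$-affine} if its linear part is $\HH$-linear. When such a space is said to be defined over $\Q$, we require that multiplication by $i$ and $\jj$ is defined over $\Q$.

Finally, if a unipotent group $G$ is defined over $\Q$, then every finitely generated subgroup of $G(\Q)$ lies in a lattice. Indeed, we can realise $G$ over $\Q$ by unitriangular matrices and conjugate by a diagonal matrix to make the generators integral. The integral points of $G$ form a cocompact lattice \cite[Chapter~II]{Rag72}.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{A family of curves}
Universal covers, and lifts of maps to them, are marked with a tilde. A curve $D$ of genus two will be embedded in its Jacobian $V/\Lambda$ with a Weierstrass point as base point, so that $-D=D$. We denote by $z\colon\tilde D\to V$ a lift of this embedding.

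\begin{lem}\label{lem:family}
There exist a curve $D$ of genus two with Jacobian $V/\Lambda$, a $\C$-linear map $\eta\colon V\to V$, a smooth family $\cC\to\Delta$ of curves $C_s$ of genus six over a disc, an automorphism $r$ of $\cC$ over $\Delta$, and a holomorphic map $f\colon\cC\to D$ that is non-constant on every fibre, with the following properties.
\begin{enumerate}
\item We have $\eta^2+\eta=1$, and $V_\Q=\Lambda\otimes\Q$ is stable under $\eta$ and under multiplication by $i$.
\item Put $z_j=z\circ\tilde f\circ\tilde r^{\,j}\colon\tilde\cC\to V$. There is a non-constant holomorphic map $t\colon\Delta\to V$ such that
\[
z_{j-1}-\eta z_j+z_{j+1}=t(s)\quad\text{on }\tilde C_s,\text{ for all } j\in\Z .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $W=\langle r,\iota\rangle$ be the dihedral group of order ten, with $r$ a rotation and $\iota$ a reflection. Consider connected $W$-covers $C\to\PP^1$ branched at $0,1,\infty$ and three further points, with reflections as local monodromies. For instance, one can take $\iota,\iota,\iota,\iota,r\iota,r\iota$. Moving the three points gives a family of such covers over a ball $\mathcal U\subset\C^3$, whose Kodaira--Spencer map is an isomorphism onto $H^1(C,T_C)^W$. By the Riemann--Hurwitz formula, $C$ has genus six, while $D=C/\langle\iota\rangle$ and $C'=C/\langle r\rangle$ have genus two. The cover $C\to C'$ is unramified, and $\iota$ induces the hyperelliptic involution $p\mapsto p'$ of $C'$. Let $f\colon C\to D$ be the quotient map.

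As $r+r^{-1}$ commutes with $\iota$, the rule $\eta f_*=f_*(r_*+r_*^{-1})$ defines an endomorphism $\eta$ of the Hodge structure $H_1(D,\Q)$. The endomorphism $\eta^2+\eta-1$ is induced by $\sum_k r^k$, and it vanishes because $C/W$ is rational. Thus $H_1(D,\Q)$ is a two-dimensional vector space over $\F=\Q(\eta)\cong\Q(\sqrt5)$. Choose a basis $a,b$ over $\F$.

Let $\zeta=e^{2\pi i/5}$. For $k=1,2$ there is a holomorphic form $\omega_k\neq0$ on $D$, unique up to scale, on which $\eta$ acts by $\zeta^k+\zeta^{-k}$. All its periods are real combinations of those over $a$ and $b$, so we can normalise it by $\int_a\omega_k=1$, and then $\tau_k=\int_b\omega_k$ is not real. If we embed $\F$ in $\R^2$ by its two real places, then
\begin{equation}\label{eq:lattice}
V_\Q=\F+\F\tau\subset\C^2=V,\qquad\tau=(\tau_1,\tau_2).
\end{equation}

We claim that $\tau\colon\mathcal U\to\C^2$ is a submersion. Write $f^*\omega_k=\alpha_k+\alpha_{-k}$, where $r^*\alpha_{\pm k}=\zeta^{\pm k}\alpha_{\pm k}$ and $\alpha_{-k}=\iota^*\alpha_k\neq0$. By the formula for the derivative of the period map \cite[Chapter~10]{Voi02}, the covector $d\tau_k$ is a non-zero multiple of the $W$-invariant part of $(f^*\omega_k)^2$, which is $2\alpha_k\alpha_{-k}$. So we have to show that $\alpha_1\alpha_{-1}$ and $\alpha_2\alpha_{-2}$ are not proportional.

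There is a line bundle $\mathcal N$ of order five on $C'$ such that $\alpha_k$ spans the one-dimensional space $H^0(C',K_{C'}\otimes\mathcal N^k)$, for $k=\pm1,\pm2$. Let $E_k$ be its divisor, and write $E_1=p+q$, so that $E_{-1}=p'+q'$. Suppose that $E_2+E_{-2}=E_1+E_{-1}$. Since $E_2$ is not linearly equivalent to $E_1$, $E_{-1}$ or $K_{C'}$, we may assume that $E_2=p+q'$. Then $\mathcal N\cong\mathcal O(q'-q)$ and $K_{C'}\otimes\mathcal N\cong\mathcal O(2q')$. Hence $p+q=2q'$ as divisors, so $q=q'$ and $\mathcal N$ is trivial. This contradiction proves the claim.

Since $\F+\F i$ is dense in $\C^2$, there is a disc $\Delta\subset\mathcal U$ on which $\tau$ is constant with value in $\F+\F i$. By \eqref{eq:lattice} we then have $V_\Q=\F+\F i$, which gives (1). By Torelli's theorem the curves $C_s/\langle\iota\rangle$, $s\in\Delta$, are all isomorphic, so after shrinking $\Delta$ they form a trivial family \cite{FG65}. This gives the map $f\colon\cC\to D$.

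By the definition of $\eta$, the holomorphic form $d(z_{-1}-\eta z_0+z_1)$ on $C_s$ has no periods, so it vanishes. Thus $z_{-1}-\eta z_0+z_1$ is a function $t$ of $s$ alone. Composing with $\tilde r^{\,j}$ gives the formula in (2).

Suppose that $t$ is constant, and choose $m>0$ with $m\eta\Lambda\subset\Lambda$. Then the map $(fr^{-1},f,fr)$ sends all of $\cC$ into one fibre $Q$ of
\[
D^3\to V/\Lambda,\qquad(p_1,p_2,p_3)\mapsto m(p_1+p_3)-(m\eta)(p_2).
\]
The map $(p_1,p_3)\mapsto m(p_1+p_3)$ has finite fibres, except for a one-dimensional fibre over $0$, and $m\eta$ is an isogeny. Hence $\dim Q\le1$. As $f$ and $fr$ are the quotients by two different reflections, each $C_s$ maps birationally onto a component of $Q$. So the curves $C_s$ fall into finitely many isomorphism classes, and each class carries only finitely many actions of $W$. This is impossible, because the branch points vary along $\Delta$.
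\end{proof}

\subsection{A nilpotent monodromy group}
Hermitian forms are taken to be linear in the first variable. For $\gamma\in\pi_1(D)$ let $x(\gamma)\in\Lambda$ be its homology class, so that $z(\gamma p)=z(p)+x(\gamma)$.

\begin{lem}\label{lem:theta}
There are a triple of Hermitian forms $h\colon V\times V\to\C^3$, with values in $\Q(i)^3$ on $V_\Q$, and a holomorphic map $w\colon\tilde D\to\C^3$ such that:
\begin{enumerate}
\item if $h(v,x)=0$, then $v=0$ or $x=0$;
\item for every $\gamma\in\pi_1(D)$ there is $n=n(\gamma)\in\Z^3$ such that, with $x=x(\gamma)$,
\[
w(\gamma p)=w(p)+h(z(p),x)+\tfrac12h(x,x)+in .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Use coordinates $z^1,z^2$ given by a basis of $V_\Q$ over $\Q(i)$. The rational N\'eron--Severi group of $V/\Lambda$ consists of all Hermitian matrices $(H_{ab})$ over $\Q(i)$, so it has dimension four. The degree of such a class on $D$ is the rational number $\sum H_{ab}g^{ab}$, where the matrix $g^{ab}=\frac i2\int_Ddz^a\wedge d\bar z^b$ is positive definite. Let the components of $h$ be three independent integral classes of degree zero. If $h(v,x)=0$, then the matrix $(v^a\bar x^b)$ is a multiple of $(g^{ab})$. Having rank at most one, it is zero. This proves (1).

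Let $H$ be a component of $h$. By the Appell--Humbert theorem \cite[Chapter~2]{BL04}, the line bundles of class $H$ correspond bijectively to the semicharacters $\chi$ for $H$, through the factors of automorphy
\[
\chi(x)\exp\bigl(\pi H(z,x)+\tfrac\pi2H(x,x)\bigr).
\]
Restriction $\Pic^0(V/\Lambda)\to\Pic^0(D)$ is an isomorphism, so exactly one of these bundles is trivial on $D$. Since $-D=D$, this bundle is symmetric, and therefore $\chi$ takes values in $\{\pm1\}$. A trivialising section on $D$ is a nowhere vanishing holomorphic function $\theta$ on $\tilde D$ that transforms by the above factor. We take $\pi^{-1}\log\theta$ as the corresponding component of $w$.
\end{proof}

Consider the complex vector spaces
\begin{align*}
Y&=\{v\in V^4: v_1-\eta v_2+v_3=v_2-\eta v_3+v_4\},\\
X&=\{x\in V^4: x_1-\eta x_2+x_3=x_2-\eta x_3+x_4=0\}\subset Y,
\end{align*}
of dimensions six and four. Choose a linear form $\ell$ on $V$, defined over $\Q(i)$, such that $\ell\circ t$ is non-constant, and define
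\[
\lambda\colon Y\to\C,\qquad\lambda(v)=\ell(v_1-\eta v_2+v_3).
\]
The next lemma is the freeness property required by Lemma~\ref{lem:pairs}, see Remark~\ref{rem:free}.

\begin{lem}\label{lem:inj}
Let $v\in Y$ be non-zero and let $x\in X$. If $h(v_j,x_j)=0$ for $j=1,\dots,4$, then $x=0$.
\end{lem}

\begin{proof}
The equation of $Y$ is $v_1-(1+\eta)v_2+(1+\eta)v_3-v_4=0$. Its coefficients are invertible, so at least two components of $v$ are non-zero. By Lemma~\ref{lem:theta}(1), at least two components of $x$ vanish. In terms of $(x_2,x_3)$, the four components of $x$ are given by the rows
\[
(\eta,-1),\quad(1,0),\quad(0,1),\quad(-1,\eta).
\]
Any two of these are independent over the field $\F$, so $x=0$.
\end{proof}

Let $N=X\times(\R^3)^4$ be the $2$-step nilpotent group with multiplication
\[
(x,n)(x',n')=\bigl(x+x',\,(n_j+n'_j+\im h(x'_j,x_j))_j\bigr).
\]
It is defined over $\Q$, and its left translations are affine in these coordinates. It acts linearly on the complex vector space $B=\C\oplus Y\oplus(\C^3)^4$, with coordinates $(\epsilon,z,w)$, by
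\begin{equation}\label{eq:action}
\epsilon\mapsto\epsilon,\qquad z_j\mapsto z_j+\epsilon x_j,\qquad
w_j\mapsto w_j+h(z_j,x_j)+\epsilon\bigl(\tfrac12h(x_j,x_j)+in_j\bigr).
\end{equation}
The linear forms $\epsilon$ and $\lambda=\lambda(z)$ are invariant, and the action is free on the hyperplane $\epsilon=1$.

Let $\Pi=\pi_1(\cC)$, which is also the fundamental group of every fibre $C_s$. Put $w_j=w\circ\tilde f\circ\tilde r^{\,j}$. By Lemma~\ref{lem:family}(2) we obtain a holomorphic map
\[
\beta=(1,z_1,\dots,z_4,w_1,\dots,w_4)\colon\tilde\cC\to B,\qquad\lambda\circ\beta=\ell\circ t .
\]
By Lemma~\ref{lem:theta}(2), each $\gamma\in\Pi$ transforms $\beta$ according to \eqref{eq:action}, with $x_j\in\Lambda$ and $n_j\in\Z^3$. We have $x\in X$ because $t$ is invariant under $\Pi$. Hence $\beta$ is equivariant for a homomorphism
\[
\rho\colon\Pi\to N(\Q).
\]
Thus all the curves $C_s$ have the same monodromy $\rho$, while they lie in varying level sets of $\lambda$.

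\subsection{A quaternionic affine space}
We now turn $\lambda$ into the twistor parameter. Consider the representation
\[
U=\{(b,b')\in B\oplus B:\epsilon(b')=\lambda(b)\}
\]
of $N$. For $u=(b,b')$ we write $\epsilon(u),\lambda(u),z(u),w(u)$ for the values of these functions at $b$, and $z'(u),w'(u)$ for the values of $z,w$ at $b'$. So $z'$ and $w'$ transform as in \eqref{eq:action}, with $\lambda$ in place of $\epsilon$. On the right $\HH$-vector space $U\otimes_\C\HH$ we have the $N$-invariant $\HH$-linear form
\[
\phi(u\otimes q)=(\epsilon(u)+\jj\lambda(u))\,q .
\]
Let $\cA=\phi^{-1}(1)$. This is a quaternionic affine space on which $N$ acts by $\HH$-affine maps, and both space and action are defined over $\Q$.

For $s\in\Delta$ put $\lambda_s=\ell(t(s))$ and $q_s=1+\jj\lambda_s$, and define
\begin{equation}\label{eq:curves}
F_s\colon\tilde C_s\to\cA,\qquad F_s=(\beta,\lambda_s\beta)\otimes q_s^{-1}.
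\end{equation}
This map is non-constant and $\rho$-equivariant. Since $iu\otimes q_s^{-1}=(u\otimes q_s^{-1})\,q_siq_s^{-1}$, it is holomorphic for the complex structure $L_s$ given by right multiplication with $q_siq_s^{-1}$. The map $q\mapsto qiq^{-1}$ identifies $\HH^*/\C^*$ with $S^2$, and the classes of $1+\jj\lambda$, $\lambda\in\C$, form a chart. As $s\mapsto\lambda_s$ is holomorphic and non-constant, the structures $L_s$ fill a non-empty open subset of $S^2$.

\begin{lem}\label{lem:slice}
There is a polynomial map $\sigma\colon\cA\to N$, defined over $\Q$, such that $\sigma(ga)=g\,\sigma(a)$ for all $g\in N$ and $a\in\cA$.
\end{lem}

\begin{proof}
Write $a=u_0\otimes1+u_1\otimes\jj$, and put $\epsilon_k=\epsilon(u_k)$ and $\lambda_k=\lambda(u_k)$ for $k=0,1$. The equation $\phi(a)=1$ reads
\begin{equation}\label{eq:A}
\epsilon_0-\bar\lambda_1=1,\qquad\epsilon_1+\bar\lambda_0=0 .
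\end{equation}
Let $\mathcal R$ be the ring of $N$-invariant complex-valued polynomials on the real affine space $\cA$. Let $\mathcal I\subset\mathcal R$ consist of those $P$ such that, for every antilinear form $\chi$ on $X$, some polynomial $F$ on $\cA$ satisfies
\[
F(ga)=F(a)+P(a)\chi(x)\qquad\text{for all }g=(x,n)\in N.
\]
Then $\mathcal I$ is an ideal, and we claim that it contains $1$.

Extend $\chi$ to an antilinear form on $Y$. The choices $F=\chi(z(u_k))$ and $F=\chi(z'(u_k))$ show that $\bar\epsilon_k,\bar\lambda_k\in\mathcal I$. Next, put
\[
v=\epsilon_0z(u_1)-\epsilon_1z(u_0)\in Y,\qquad
\Theta=\epsilon_0w(u_1)-\epsilon_1w(u_0)\in(\C^3)^4 .
\]
By \eqref{eq:action}, $v$ is invariant and $\Theta_j(ga)=\Theta_j(a)+h(v_j,x_j)$. In coordinates on $X$ this says
\[
\Theta(ga)=\Theta(a)+\mathsf M(v)\,\bar x,
\]
where $\mathsf M$ is a $12\times4$ matrix of complex linear forms on $Y$. By Cramer's rule, the $4\times4$ minors of $\mathsf M(v)$ lie in $\mathcal I$. By Lemma~\ref{lem:inj}, the only common zero of these minors in $Y$ is the origin. Hence, by the Nullstellensatz, $\mathcal I$ contains a power of
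\[
\lambda(v)=\epsilon_0\lambda_1-\epsilon_1\lambda_0 .
\]
On the other hand, \eqref{eq:A} and its complex conjugate give $\epsilon_0\equiv1$, $\epsilon_1\equiv0$ and $\lambda_1\equiv-1$ modulo $\mathcal I$. So $\lambda(v)\equiv-1$, which proves the claim.

We obtain a polynomial map $\xi\colon\cA\to X$ with $\xi(ga)=\xi(a)+x$. This condition is a system of linear equations over $\Q$ for the coefficients of $\xi$, so we may take $\xi$ to be defined over $\Q$. For the central directions, \eqref{eq:action} and \eqref{eq:A} show that
\[
\nu(a)=\im\bigl(w(u_0)+\overline{w'(u_1)}\bigr)
\quad\text{satisfies}\quad\nu((0,n)a)=\nu(a)+n .
\]
Put $c(a)=(\xi(a),0)\in N$ and $\sigma(a)=c(a)\cdot\bigl(0,\nu(c(a)^{-1}a)\bigr)$. For $g\in N$ we have $g\,c(a)=c(ga)(0,n')$ for some $n'$. Thus $c(ga)^{-1}ga=(0,n')\,c(a)^{-1}a$, and $\sigma(ga)=g\,\sigma(a)$ follows.
\end{proof}

\subsection{Completion to a simply transitive action}
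It remains to embed $\cA$ equivariantly in a nilpotent group.

\begin{prop}\label{prop:complete}
There exist a unipotent group $G$ over $\Q$ containing $N$ as a $\Q$-subgroup, a simply transitive action of $G$ by $\HH$-affine maps on a quaternionic affine space $\cA'$, and an $N$-equivariant $\HH$-affine embedding $\cA\to\cA'$.
\end{prop}

\begin{proof}
Let $T$ be the group of translations of $\cA$, and let $N'=T\rtimes N$. This group acts on $\cA$, and it acts on $N$ by left translations through the quotient $N'\to N$. The diagonal action on $\cA\times N$ is free. Let $E$ be the real vector space underlying $N$, and recall that the action on $E$ is affine.

Fix $m\ge\deg\sigma$. Let $\Omega^k$ be the space of $E$-valued $k$-forms on the real affine space $\cA$ whose coefficients are polynomials of degree at most $m-k$. Let $\Omega^+$ and $\Omega^-$ be the sums of these spaces over even and odd $k$. The group $N'$ acts linearly on each $\Omega^k$, by push-forward on $\cA$ and by the linear part of its action on $E$. We write this action as $g\cdot\omega$. On $\Omega^0$ it is the linear part of the affine action
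\[
(g\star\omega)(a)=g\bigl(\omega(g^{-1}a)\bigr).
\]
We extend $\star$ to $\Omega^+$ by using the linear action in positive degrees. By Lemma~\ref{lem:slice}, the point $\sigma\in\Omega^0\subset\Omega^+$ is fixed by $N$ under $\star$.

For $a\in\cA$ let $\kappa_a$ be contraction with the Euler vector field $y\mapsto y-a$, and put $\cD_a=d+\kappa_a$. This operator exchanges $\Omega^+$ and $\Omega^-$, depends affinely on $a$, and satisfies
\begin{equation}\label{eq:equiv}
g\cdot\cD_a\alpha=\cD_{ga}(g\cdot\alpha)\qquad(g\in N').
\end{equation}
Take $a$ as the origin, and give the linear coordinates and their differentials weight one. Then $\cD_a$ preserves weights, and by Cartan's formula $\cD_a^2$ is multiplication by the weight. The forms of weight zero are the constant functions. So we have an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow\Omega^-\xrightarrow{\ \cD_a\ }\Omega^+\longrightarrow E\longrightarrow0,
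\end{equation}
where the last map sends $\omega$ to the value $\omega_0(a)$ of its component in $\Omega^0$.

Let $\cA'=\cA\times(\Omega^+\otimes_\R\HH)$. The group $N'$ acts on it by $\HH$-affine maps, using the extension of $\star$ by scalars on the second factor. Let $R$ be the real vector space of those $\HH$-affine maps $\Psi\colon\cA\to\Omega^+\otimes\HH$ for which there is $\alpha\in\Omega^-$ with
\[
\re\Psi(a)=\cD_a\alpha\qquad\text{for all }a\in\cA.
\]
Every real linear form on $T$ is the real part of a unique $\HH$-linear form. Hence every $\alpha$ occurs, and it determines $\Psi$ up to an imaginary constant. By \eqref{eq:exact}, $\Psi$ in turn determines $\alpha$. Therefore $\dim R=\dim\Omega^-+3\dim\Omega^+$.

The additive group $R$ acts on $\cA'$ by the $\HH$-affine maps $(a,\omega)\mapsto(a,\omega+\Psi(a))$, and by \eqref{eq:equiv} it is normalised by $N'$. The group
\[
G=R\rtimes N'
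\]
is an extension of unipotent algebraic groups over $\Q$, so it is unipotent and defined over $\Q$. By \eqref{eq:exact}, its real dimension is
\[
\dim\Omega^-+3\dim\Omega^++\dim T+\dim E=4\dim\Omega^++\dim T=\dim\cA'.
\]

The action of $G$ on $\cA'$ is free. Indeed, the map
\[
\cA'\to\cA\times N,\qquad(a,\omega)\mapsto(a,\re\omega_0(a))
\]
is $R$-invariant and $N'$-equivariant, so an element fixing $(a,\omega)$ is some $\Psi\in R$ with $\Psi(a)=0$. Then $\alpha=0$ by \eqref{eq:exact}, so $\Psi$ is constant, and hence zero.

An orbit map $G\to\cA'$ is therefore an injective polynomial map between spaces of equal dimension, and by \cite{BBR62} it is surjective. The required embedding is $a\mapsto(a,\sigma)$.
\end{proof}

\subsection{End of the proof}
An orbit map identifies $G$ with $\cA'$ and gives $G$ a left-invariant hypercomplex structure. Its Obata connection is the flat connection of $\cA'$. Choose a lattice $\Gamma\subset G$ containing the finitely generated group $\rho(\Pi)\subset G(\Q)$, and put $M_0=\Gamma\backslash G$. The maps \eqref{eq:curves} descend to non-constant holomorphic maps $C_s\to(M_0,L_s)$. So $M_0$ has the required property for all $L$ in a non-empty open set $O\subset S^2$.

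By compactness there are rotations $\varrho_1,\dots,\varrho_k\in\mathrm{SO}(3)=\operatorname{Aut}(\HH)$ such that the sets $\varrho_l^{-1}(O)$ cover $S^2$. Let $M=M_0^k$, with the hypercomplex structure in which $L$ acts as $(\varrho_1L,\dots,\varrho_kL)$. This is a hypercomplex nilmanifold with flat Obata connection. For every $L$, some factor of $(M,L)$ receives a non-constant holomorphic map from one of the curves $C_s$. \qed

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

We return to an arbitrary group $G$ as in Section~\ref{sec:prelim}. No lattice is needed for the next statement.

\begin{prop}\label{prop:abelian}
Let $\Sigma$ be a closed connected oriented surface and let $\rho\colon\pi_1(\Sigma)\to G$ have abelian image. There are only finitely many $L$ for which some complex structure on $\Sigma$, compatible with the orientation, admits a non-constant $\rho$-equivariant holomorphic map $F\colon\tilde\Sigma\to(G,L)$.
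\end{prop}

\begin{proof}
Let $\mathfrak s\subset\g$ be the abelian subalgebra spanned by the image of $\log\rho$, and suppose that $L$ and $F$ are given. Represent the class $\log\rho\in H^1(\Sigma,\mathfrak s)$ by $\alpha+\bar\alpha$, where $\alpha$ is a holomorphic form with values in $\mathfrak s_\C$. Let $u\colon\tilde\Sigma\to\mathfrak s$ be a primitive of $\alpha+\bar\alpha$. Then $k=\exp(-u)F$ descends to a smooth map $\Sigma\to Z_L$.

By Chevalley's theorem, the unipotent subgroup $G^{0,1}_L$ is the stabiliser of a vector in some algebraic representation $R$ of $G_\C$. We regard $Z_L$ as an orbit in $R$, so that
\[
\bar\partial k+\bar\alpha k=0 .
\]
Choose a flag $R=R_0\supset R_1\supset\dots\supset0$ with $\g_\C R_m\subset R_{m+1}$. If $k$ equals a constant $k_0$ modulo $R_m$, then $\bar\partial k=-\bar\alpha k_0$ modulo $R_{m+1}$. A $\bar\partial$-exact antiholomorphic form on $\Sigma$ vanishes, so $k$ is constant modulo $R_{m+1}$. By induction $k$ is constant and $\bar\alpha k=0$. Since $F$ is non-constant, we have $\mathfrak s\ne0$.

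Let $\mathfrak p\subset\mathfrak s_\C$ be the span of the values of $\bar\alpha$. We have shown that
\begin{equation}\label{eq:p}
\mathfrak p\subset\Ad(g)\g^{0,1}_L\quad\text{for some }g\in G_\C .
\end{equation}
By Lemma~\ref{lem:pairs} applied to $L$ and $-L$, any subspace satisfying \eqref{eq:p} meets its complex conjugate trivially. In our case $\mathfrak p$ and $\bar{\mathfrak p}$ span $\mathfrak s_\C$, so $\mathfrak s_\C=\mathfrak p\oplus\bar{\mathfrak p}$.

The class $\log\rho$ embeds $\mathfrak s^*$ in $H^1(\Sigma,\R)$, so the cup product defines a skew form $Q$ on $\mathfrak s^*$ which depends only on $\rho$. The annihilator $\mathfrak p^\perp\subset\mathfrak s_\C^*$ is half-dimensional and consists of classes of holomorphic forms. Hence it is isotropic, and $iQ(\xi,\bar\xi)$ is positive definite on it. So $Q$ is symplectic, and $\mathfrak p^\perp$ lies in the Siegel domain $\mathfrak S$ of positive Lagrangians.

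Let $\mathcal K$ be the set of all Lagrangians $\mathfrak p^\perp$ such that \eqref{eq:p} holds for some $L\in\PP^1$. It is a constructible subset of the Lagrangian Grassmannian, hence a finite union of irreducible locally closed subvarieties. Every member of $\mathcal K$ is transverse to its conjugate, so the Hermitian form $iQ(\xi,\bar\xi)$ is non-degenerate on it. Therefore each of these subvarieties that meets $\mathfrak S$ is contained in $\mathfrak S$. As $\mathfrak S$ is biholomorphic to a bounded domain, such a subvariety is a point by Liouville's theorem. Thus $\mathcal K\cap\mathfrak S$ is finite. Finally, by Lemma~\ref{lem:pairs}, a non-zero subspace $\mathfrak p$ satisfies \eqref{eq:p} for at most one $L$.
\end{proof}

A holomorphic map from a compact Riemann surface to $(M,L)$ lifts to a map to $(G,L)$ which is equivariant for some $\rho\colon\pi_1(\Sigma)\to\Gamma$. There are only countably many choices for the genus and for $\rho$, so the proposition gives (1).

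For (3), let $K_l=\exp\mathfrak k_l$. The groups $G/K_l$ are hypercomplex, and the projections from $G$ are holomorphic for every $L$. Given a non-constant map, let $l$ be minimal such that its lift has non-constant projection to $G/K_l$. The projection to $G/K_{l-1}$ is constant, so $\rho$ takes values in the normal subgroup $K_{l-1}$ and has abelian image in $G/K_l$. By the proposition, $L$ lies in a finite set that depends only on $\rho$ and $l$. This proves (3).

For (2), let $P$ be a compact connected complex manifold. It suffices to show that each homomorphism $\rho\colon\pi_1(P)\to\Gamma$ arises from a non-constant holomorphic map for at most one $L$. If it arises for $L\neq L'$, then Lemma~\ref{lem:pairs} combines the two lifts into a non-constant $\rho$-equivariant holomorphic map $F\colon\tilde P\to G_\C$. After a right translation we may assume that $F$ takes the value $1$. Let $G^{(m)}$ be the last term of the lower central series of $G$ such that $F$ takes values in $G^{(m)}_\C$. Then $\rho$ takes values in $G^{(m)}$. The projection of $F$ to the vector space $G^{(m)}_\C/G^{(m+1)}_\C$ is a non-constant holomorphic map with real periods. Its imaginary part is a non-constant pluriharmonic map on $P$, contradicting the maximum principle. \qed

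\section{Concluding Remarks}

\begin{rem}\label{rem:gap}
We explain where the proof in \cite{Gor22} breaks down, referring to the arXiv version. Let $\mathfrak f=\g^\HH_k$ and $\mathfrak a=\g^\HH_k/\g^\HH_{k+1}$, and let $\g_\Q$ be the rational structure defined by $\Gamma$. Integrating left-invariant forms over a curve tangent to $\mathfrak f$ gives a positive bivector in $\bigwedge^2\mathfrak a$, and a non-zero bivector is positive for at most one $L$. In Sections~4 and~5 of \cite{Gor22} this bivector is taken to lie in the image of $H_2(\mathfrak f\cap\g_\Q)$, which is countable.

However, the leaf through $\Gamma g$ has fundamental group $\exp(\mathfrak f)\cap g^{-1}\Gamma g$, so the relevant rational Lie algebra is $\mathfrak f\cap\Ad(g^{-1})\g_\Q$. There are uncountably many leaves, and the bivector can move with the leaf. This is visible in \eqref{eq:curves}. The quaternionic coordinate given by $\epsilon$ has the constant value $q_s^{-1}$ along $\tilde C_s$, while the coordinates given by $z_j$ have periods $x_j\otimes q_s^{-1}$, which rotate together with $L_s$.
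\end{rem}

\begin{rem}\label{rem:free}
The action \eqref{eq:action} extends to $N_\C$ by treating $x$ and $\bar x$ as independent variables. An element fixing two points $(1,z,w)$ and $(1,\hat z,\hat w)$ has vanishing holomorphic part, and its antiholomorphic part satisfies $h(z_j-\hat z_j,x_j)=0$ for all $j$. So Lemma~\ref{lem:inj} ensures that $N_\C$ acts freely on pairs of such points with different values of $\lambda$, as it must by Lemma~\ref{lem:pairs}. This is also the reason for choosing a rotation of order five. For a rotation of order three we would have $\eta=-1$, and Lemma~\ref{lem:inj} would fail.
\end{rem}

\begin{rem}
If $M$ is as in Theorem~\ref{thm:A}, then every twistor fibre of $M^d$ contains a product of $d$ curves. So projective subvarieties of any given dimension can occur in all twistor fibres of a hypercomplex nilmanifold. The dimension of $M$ is very large, and we have not tried to reduce it. We also do not know the smallest genus that can occur in uncountably many twistor fibres. By Theorems~\ref{thm:A} and~\ref{thm:B} it is at least two and at most six.
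\end{rem}

\end{document}
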